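# Generic fibres of bidifferential morphisms: a short proof and the exact range of validity

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of León Sánchez and Moosa's *Commutative bidifferential algebra* asserts that every dominant morphism of irreducible $B$-varieties has a generic $B$-fibre. We give a short proof, based on making the multiplication map preserve brackets. Over a field of constants, and in particular for Poisson varieties, the construction is one formula, checked by the chain rule. Over an arbitrary bidifferential field the assertion is false as stated, and we give a counterexample on the affine plane. We identify the necessary and sufficient hypothesis, so our proof covers every case in which the assertion is true.

## 1. Background and results

### Setting

Rings are commutative and unital. Derivations are not assumed linear over a base field. A *biderivation* $A\times A\to M$ is a derivation in each argument, and a *bracket* is a biderivation with $M=A$. An element $c$ is a *constant* if $\{c,\cdot\}=\{\cdot,c\}=0$.

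An ideal $V\subseteq A$ is *left stable* if $\{V,A\}\subseteq V$, *right stable* if $\{A,V\}\subseteq V$, and *bidifferential* if it is both. An extension $A\subseteq B$ of rings with brackets is *lifting* if $VB$ is left (right) stable whenever $V$ is. This restates the definition by ideal pairs in [1].

Throughout, $k$ is a field and $S\subseteq R$ are finitely generated $k$-domains. The ring $R$ carries a bracket under which $S$ and $k$ are closed. We put $L=\operatorname{Frac}S$ and $K=\operatorname{Frac}R$, and assume that $L/k$ is separable. The brackets extend uniquely to $L$ and $K$. Unmarked tensor products are over $k$.

In characteristic zero, these data are the same as a dominant $B$-morphism $\phi:X=\operatorname{Spec}R\to Y=\operatorname{Spec}S$ of irreducible $B$-varieties. Let $F\supseteq k$ be a field with a bracket extending that of $k$. A *generic $B$-fibre of $\phi$ over $F$* consists of:

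- a bracket on $R\otimes F$ extending those of $R$ and $F$, under which $S\otimes F$ is closed, and for which $R\subseteq R\otimes F$ and $S\subseteq S\otimes F$ are lifting;
- a point $\alpha\in Y(F)$, generic over $k$, such that the ideals of $\alpha$ in $S\otimes F$ and of $\phi_F^{-1}(\alpha)$ in $R\otimes F$ are bidifferential.

### Previous work

León Sánchez and Moosa [1, Theorems 2.19 and 3.9] assert the following, with no further hypothesis.

**(A)** There are a nonzero $f\in S$ and a bracket on $R\otimes S_f$ such that:

- (a) $R\subseteq R\otimes S_f$ is a lifting extension;
- (b) the bracket extends that of $1\otimes S$;
- (c) $S\otimes S_f$ is closed under the bracket and is a lifting extension of $S\otimes1$;
- (d) the ideal generated by all $s\otimes1-1\otimes s$, for $s\in S$, is bidifferential.

**(B)** In characteristic zero, $\phi$ has a generic $B$-fibre over $L=k(Y)$.

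I know of no other proof and no earlier correction. Their proof extends a bracket one generator at a time, starting with a separating transcendence basis $y_1,\dots,y_n\in S$ of $L/k$. Its first step requires the new bracket to extend the one on $1\otimes k[y]$ and to satisfy
$$\{r\otimes1,1\otimes y_i\}=\{r,y_i\}\otimes1,\qquad \{1\otimes y_i,r\otimes1\}=\{y_i,r\}\otimes1 .$$
For $r=a\in k$ this forces $\{a,y_i\}\otimes1=1\otimes\{a,y_i\}$, and similarly on the other side. So the construction tacitly requires
$$\{k,y_i\}\subseteq k\quad\text{and}\quad\{y_i,k\}\subseteq k\qquad(1\le i\le n).\tag{H}$$
This holds when $k$ consists of constants of $R$, as in the Poisson case, but not in general.

### What is new

Fix any separating transcendence basis $y_1,\dots,y_n\in S$. Put $T=R\otimes L$, and write $r$ for $r\otimes1$, $s'$ for $1\otimes s$, and $L'$ for $1\otimes L$.

From now on, "a left (right) stable $V$" means a left (right) stable ideal *of $R$ or of $S$*. In particular, $V=S$ is stable on both sides. Consider the following condition on ordinary derivations.

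**(∗)** For each $i$ there are derivations $H_i,G_i:R\to T$ such that

- $H_i(a)=\{a,y_i\}'$ for $a\in k$, and $H_i(V)\subseteq V\otimes L$ for every left stable $V$;
- $G_i(a)=\{y_i,a\}'$ for $a\in k$, and $G_i(V)\subseteq V\otimes L$ for every right stable $V$.

Condition (H) implies (∗): take $H_i=\{\cdot,y_i\}\otimes1$ and $G_i=\{y_i,\cdot\}\otimes1$.

**Theorem 1.** *Statement (A) holds if and only if (∗) holds. In characteristic zero, these are also equivalent to (B), and to the existence of a generic $B$-fibre over some field $F$. In particular, (H) implies (A) and (B).*

**Theorem 2.** *There is a $B$-variety structure on the affine plane over $k=\mathbb Q(a,b)$ whose identity morphism has no generic $B$-fibre over any field. Thus (A) and (B) are false without an additional hypothesis.*

Sections 2 and 4 contain the whole existence proof. Section 3 is a shorter substitute for Section 4 when $k$ consists of constants. Section 5 proves necessity and Theorem 2. It also gives an example satisfying (∗) in which (H) fails for every basis.

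We use no result of [1]. Besides the existence of the basis $y$, we need two textbook facts [2, Ch. 16], [3, Ch. VIII].

**(F1)** A derivation from $k$ to an $L$-vector space extends uniquely to $L$ with arbitrarily prescribed values at $y_1,\dots,y_n$.

**(F2)** Derivations on a ring $A$ correspond to linear maps on the module of Kähler differentials $\Omega_A=\Omega_{A/\mathbb Z}$, whose formation commutes with localisation.

Applying (F2) in each argument identifies biderivations with bilinear maps on $\Omega_A$. This viewpoint is standard in Poisson algebra; see for example [4]. It also gives the unique extension of brackets to fraction fields used above.

## 2. The multiplication map

Let $\mu:T\to K$ be the ring homomorphism $r\otimes s\mapsto rs$. Call a bracket $[\cdot,\cdot]$ on $T$ *good* if:

- **(G1)** it extends the brackets of $R$ and $L'$;
- **(G2)** $[V,L']\subseteq V\otimes L$ for left stable $V$, and $[L',V]\subseteq V\otimes L$ for right stable $V$;
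- **(G3)** $\mu[u,v]=\{\mu u,\mu v\}$ for all $u,v\in T$.

Both sides of (G3) are biderivations $T\times T\to K$, where $T$ acts on $K$ through $\mu$. So (G3) can be checked on generators.

**Lemma.** *A good bracket yields (A) and (B).*

*Proof.* By (G1), (G2) for $V=S$, and the Leibniz rule, $S\otimes L$ is closed under the bracket.

Let $V$ be a left stable ideal of $A\in\{R,S\}$. By (G1) and (G2), $[V,A\otimes L]\subseteq V\otimes L$. Hence
$$[vs',u]=s'[v,u]+v[s',u]\in V\otimes L\qquad(v\in V,\ s\in L,\ u\in A\otimes L).$$
The right stable case is symmetric, so $A\subseteq A\otimes L$ is lifting.

By (G3), $\ker\mu$ is bidifferential. It is generated by the elements $s-s'$ with $s\in S$, because the quotient by these elements is $R\otimes_SL$, a localisation of $R$ which embeds in $K$. Let $\alpha\in Y(L)$ be the generic point given by $S\subseteq L$. Then $\ker\mu$ is the ideal of $\phi_L^{-1}(\alpha)$, and $\ker\mu\cap(S\otimes L)$ is the ideal of $\alpha$. This proves (B).

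For (A), choose a finite set $\Gamma\subseteq R\cup(1\otimes S)$ generating $R\otimes S$ over $k$. Take a common denominator $f$ such that $[\Gamma,\Gamma]\subseteq R\otimes S_f$. Brackets between $k$ and $k\cup\Gamma$ lie in $R\otimes S$ by (G1). The Leibniz and quotient rules therefore show that $R\otimes S_f$ is closed under the bracket.

Now (b) follows from (G1). Parts (a) and (c) follow from what we proved over $L$, since $(V\otimes L)\cap(R\otimes S_f)=V\otimes S_f$. The ideal in (d) is the kernel of $\mu$ on $R\otimes S_f$, since its quotient is $R_f\subseteq K$. ∎

## 3. Over a field of constants: one formula

Suppose $\{k,R\}=\{R,k\}=0$. Let $\partial_i=\partial/\partial y_i\in\operatorname{Der}_k(L)$, and define
$$
\begin{aligned}
[p\otimes s,\ q\otimes t]={}&\{p,q\}\otimes st+pq\otimes\{s,t\}\\
&+\sum_i\Big(q\{p,y_i\}\otimes s\,\partial_it+p\{y_i,q\}\otimes t\,\partial_is\Big).
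\end{aligned}
$$
The first line is the usual product bracket. Each remaining term is a derivation of the first argument times a derivation of the second. So this is a bracket on $T$, and it visibly satisfies (G1). Its mixed values are
$$[r,s']=\sum_i\{r,y_i\}\otimes\partial_is,\qquad [s',r]=\sum_i\{y_i,r\}\otimes\partial_is .$$
Since $y_i\in S$, these give (G2). The chain rule gives
$$\mu[r,s']=\sum_i\{r,y_i\}\,\partial_is=\{r,s\},$$
and likewise $\mu[s',r]=\{s,r\}$. Together with (G1), this proves (G3). By the Lemma, (A) and (B) hold.

Separability is unnecessary in this case. The same proof works for any $y_i\in S$ whose differentials form a basis of $\Omega_{L/k}$, with $\partial_i$ the dual basis.

## 4. Over any field: (∗) gives a good bracket

We give the arguments for $H_i$ and left stable $V$. Those for $G_i$ and right stable $V$ are symmetric.

### Step 1. Normalisation

We first arrange that
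$$\mu H_i(r)=\{r,y_i\},\qquad \mu G_i(r)=\{y_i,r\}\qquad(r\in R).\tag{1}$$
Under (H), the derivations chosen in Section 1 already satisfy (1), and this step can be skipped.

Since $H_i(k)\subseteq1\otimes S$ and $R$ is finitely generated over $k$, there is a nonzero $g\in S$ with $g'H_i(R)\subseteq R\otimes S$. Then
$$D(r)=g\{r,y_i\}-\mu\big(g'H_i(r)\big)$$
is a derivation $R\to R$ vanishing on $k$. It preserves every left stable $V$, because $g'H_i(V)\subseteq(V\otimes L)\cap(R\otimes S)=V\otimes S$ and $\mu(V\otimes S)=V$. Replacing $H_i(r)$ by $H_i(r)+D(r)\otimes g^{-1}$ preserves (∗) and achieves (1).

### Step 2. Definition

Let $M$ be a $T$-module. Derivations $d_1:R\to M$ and $d_2:L\to M$ that agree on $k$ combine uniquely into a derivation on $T$, namely $r\otimes s\mapsto s'd_1r+r\,d_2s$. By (F1), a derivation on $T$ is therefore freely and uniquely specified by its restriction to $R$ and its values at the $y_i'$. That is,
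$$\Omega_T=(T\otimes_R\Omega_R)\oplus T\,dy_1'\oplus\dots\oplus T\,dy_n' .$$
A bilinear form on a direct sum can be prescribed block by block. So there is a unique bracket on $T$ such that, for $p,q\in R$,
$$
\begin{aligned}
[p,q]&=\{p,q\}, &\qquad [p,y_j']&=H_j(p),\\
[y_i',q]&=G_i(q), & [y_i',y_j']&=\{y_i,y_j\}'.
\end{aligned}\tag{2}
$$

### Step 3. Verification

*(G1).* The bracket extends that of $R$ by definition. By (2) and (∗), the biderivations $(s,t)\mapsto[s',t']$ and $(s,t)\mapsto\{s,t\}'$ on $L$ agree when $s,t\in k\cup\{y_1,\dots,y_n\}$. By (F1), applied in each argument, they are equal.

*(G2).* Let $V$ be left stable and $v\in V$. The map $s\mapsto[v,s']$ induces a derivation from $L$ to the $L$-vector space $T/(V\otimes L)$. It kills $k$ because $\{v,k\}\subseteq V$, and it kills each $y_j$ by (∗). By (F1), it is zero.

*(G3).* By (1) and (2), the two sides agree when $u,v\in R\cup\{y_1',\dots,y_n'\}$. The differentials of these elements generate $\Omega_T$, so the two sides are equal.

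By the Lemma, (∗) implies (A) and (B). ∎

## 5. The hypothesis is necessary

### End of the proof of Theorem 1

Given a bracket as in (A), put $H_i(r)=[r,y_i']$ and $G_i(r)=[y_i',r]$. Part (b) gives the required values on $k$. Parts (a) and (c) give the required inclusions. So (∗) holds.

Now suppose a generic $B$-fibre exists over some field $F$. Its generic point is a $k$-embedding $\alpha:S\to F$. Modulo the ideal of this point, $s\otimes1\equiv1\otimes\alpha s$. Since that ideal is bidifferential, taking brackets gives
$$\alpha\{s,t\}=\{\alpha s,\alpha t\}\qquad(s,t\in S).\tag{3}$$
Use $\alpha$ to regard $L$ as a subfield of $F$, and choose an $L$-linear projection $\pi:F\to L$. Put
$$H_i(r)=(\mathrm{id}\otimes\pi)[r\otimes1,1\otimes\alpha y_i],\qquad G_i(r)=(\mathrm{id}\otimes\pi)[1\otimes\alpha y_i,r\otimes1].$$
These are derivations because $\mathrm{id}\otimes\pi$ is $R$-linear. They have the required values on $k$ by (3). The required inclusions follow from lifting, since $\mathrm{id}\otimes\pi$ maps $V\otimes F$ into $V\otimes L$. So (∗) holds. ∎

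### Proof of Theorem 2

Let $k=\mathbb Q(a,b)$ and $R=S=k[x,z]$, where $a,b,x,z$ are independent variables. Put
$$\delta=x\,\partial_a+\partial_b,\qquad \{u,v\}=\delta u\,\partial_zv-\partial_zu\,\delta v .$$
Since $\partial_z$ kills $k$, this extends the zero bracket on $k$. It therefore makes $\mathbb A^2_k$ a $B$-variety over $k$ in the sense of [1]. We have $\{b,z\}=1$. Both $\delta$ and $\partial_z$ kill $x$ and $a-bx$, so these two elements are constants.

Suppose the identity morphism has a generic $B$-fibre over $F$, with bracket $[\cdot,\cdot]$ on $F[x,z]$ and point $\alpha=(\xi,\zeta)\in F^2$.

Let $w$ be either $x$ or $a-bx$, and let $c\in F$. For every integer $m$, the ideal $(w-m)R$ is bidifferential, since its generator is a constant. By lifting, $w-m$ divides $[w-m,c]=[w,c]$ in $F[x,z]$. A polynomial with infinitely many pairwise non-associate linear factors is zero. Hence $[x,c]=[a-bx,c]=0$, and so
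$$0=[a,c]-x\,[b,c].$$
Both $[a,c]$ and $[b,c]$ lie in $F$, because the bracket extends that of $F$. Thus $[b,c]=0$ for every $c\in F$. It follows that
$$[b,\ z-\zeta]=1 .$$
So the ideal $(x-\xi,z-\zeta)$ of $\alpha$ is not bidifferential, a contradiction. Thus (B) fails, and by Theorem 1 so does (A). ∎

The same example contradicts Remark 3.10 and Corollary 3.11 of [1] in their stated generality. The obstruction concerns the ambient base extension. The coordinate ring $R\otimes_SL$ of the fibre itself always carries the localised bracket.

### Condition (∗) is strictly weaker than (H)

Take $k=\mathbb Q(t)$, $R=S=k[x]$, and $\{u,v\}=x\,\partial_tu\,\partial_xv$. For every $y\in S\setminus k$ we have $\{t,y\}=x\,\partial_xy\notin k$. So (H) fails for every choice of basis.

Now take $y_1=x$, $H_1(r)=\partial_tr\otimes x$ and $G_1=0$. These have the required values on $k$. Write a nonzero left stable ideal as $V=(x^mp)$, with $p$ monic and $p(0)\neq0$. Since $\{x^mp,x\}=x^{m+1}\partial_tp$ lies in $V$, the polynomial $p$ divides $\partial_tp$. Comparing degrees gives $\partial_tp=0$, so $\partial_tV\subseteq V$. Thus (∗) holds, and Theorem 1 gives a generic $B$-fibre in a case where the construction of [1] does not apply.

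## 6. Comparison with the original proof

Under (H), the bracket (2) is the one intended in [1], and the choice of its values on a transcendence basis is due to León Sánchez and Moosa. The simplification has two sources.

1. **The bracket is defined in one step, over the function field.** Denominators are cleared only at the end. This removes multisorted biderivations, the algebraic and transcendental extension theorems with their lifting criterion, Noether normalisation, and both recursions.

2. **The graph ideal is the kernel of a bracket-preserving map.** In [1], its stability is proved using an auxiliary ideal, a twisted Leibniz calculation, minimal polynomials and primality. Here it follows from (G3), an equality of biderivations checked on generators.
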